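\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Density profiles in Lorentz tubes]
{Density profiles in Lorentz tubes without local limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Particles enter a periodic Lorentz tube according to an arbitrary proper standard
family and are absorbed at its ends. Dolgopyat and N\'andori proved that the
stationary density is asymptotically constant in a semi-infinite tube and linear in
a long finite one, and that the time dependent density obeys the heat equation. We
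give a short proof of these three theorems. It studies the occupation measure of a
particle instead of its law at a fixed time. Ergodicity forces this measure to be
locally proportional to the invariant one, and a summation by parts identifies the
factor.
\end{abstract}

\maketitle

\section{Introduction}

The periodic Lorentz gas is one of the few mechanical models in which a macroscopic
transport law can be derived. In the whole plane the law follows from the invariance
principle \cite{BSC91}. A tube attached to particle reservoirs is harder, for two
reasons. An injected particle reaches distance $L$ only with probability of order
$1/L$, and the density is measured in a single cell, far below the diffusive scale.

Dolgopyat and N\'andori \cite{DN16} overcame both difficulties. For the semi-infinite
tube they used the convergence of local times. For the finite tube they proved a joint
local limit theorem for the position and the flight time, convergence to the Brownian
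meander, and a local version of that convergence. They then integrated the resulting
densities over time. N\'andori and Teolis \cite{NT} extended this method to rectangles.
They also observed \cite[Proposition 4.3]{NT} that time reversal gives a simple proof
for one special injection, essentially by Lebesgue measure. That proof does not cover
general sources, which may be carried by a single curve.

We prove the three density theorems of \cite{DN16} for all the sources allowed there,
in continuous time and for single cells (Theorems \ref{thm:1}--\ref{thm:3}). The
argument runs as follows. The occupation measure of an injected particle is invariant
away from the ends of the tube. By ergodicity, near a distant cell $k$ it is close to
$\gamma_k$ times the smooth invariant measure, for some number $\gamma_k$. We test the
invariance against a function with a corner at $k$. The corner contributes $\gamma_k$
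times the Green--Kubo series, and the ends of the tube contribute the transmitted
current. This determines $\gamma_k$. A discount factor in the same computation gives
the Laplace transform of the time dependent profile.

No local limit theorem, conditioned limit theorem or convergence of local times is
used. The stationary theorems rest on the growth lemma, the coupling lemma and the
ergodicity of the Lorentz gas. For the heat equation we add the classical invariance
principle and a deviation bound for the collision times. The proof also shows that the
transmission constant exists and that the linear profile holds uniformly outside the
boundary layers. It does not recover the meander and local limit theorems of
\cite{DN16}, which serve there as tools but have their own interest.

Several devices are borrowed. Passing to a limit of translates and identifying it by
invariance is the scheme of Feller's proof of the renewal theorem
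\cite[Chapter XI]{F71}, and is akin to the one block estimate of \cite{GPV88}. Our
summation by parts is a form of Tanaka's formula, with a corrector in the manner of
\cite{G69,PSV77}. Proving an a priori bound by compactness is familiar in
homogenization \cite{AL87}. The particles present at time zero are handled by time
reversal, the duality used in \cite{NT}.

Section \ref{ScPrel} lists the facts about billiards that we need, and Section
\ref{ScRes} states the results. Section \ref{ScMain} contains the main argument. The
theorems are deduced in Sections \ref{ScStat} and \ref{ScHeat}. The appendix proves
two short lemmas on standard families.

\section{Preliminaries}
\label{ScPrel}

\subsection{Notation}
Constants $C<\infty$ and $\theta\in(0,1)$ depend only on the table and the source, and
may change from line to line. For a measure $\eta$ we write $\eta(\phi)=\int\phi\,d\eta$,
and $\|\eta\|$ is its total variation. For $g:\ZZ\to\mathbb R$ we put
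$\nabla g(i)=g(i+1)-g(i)$ and $\Delta g(i)=\nabla g(i)-\nabla g(i-1)$.

\subsection{Sinai billiard}
Take finitely many disjoint closed convex scatterers in $\mathbb R^2/\ZZ^2$, with $C^3$
boundaries of positive curvature and with bounded free flights. Lift them to the tube
$\mathbb R\times(\mathbb R/\ZZ)$. A particle moves between them at unit speed with
specular reflections. Its horizontal coordinate at time $t$ is $\hat X(t)$.

Let $\cF:\cM\to\cM$ be the collision map, and let $X$ be the horizontal coordinate on
$\cM$. Choosing one lift of each scatterer splits $\cM$ into cells $\cM_i$, $i\in\ZZ$,
which are the translates of $\cM_0$. We identify $\cM_0$ with the collision space on
the torus, with map $\cF_0$. In the usual coordinates, $\cF$ preserves
$d\mu=\mathrm{const}\cos\varphi\,dr\,d\varphi$. We normalize $\mu$ so that its
restriction $\mu_0$ to $\cM_0$ is a probability. The restriction of any other measure
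$\eta$ to $\cM_i$ is written $\eta^i$. Put
\[
S=i\ \text{ on }\cM_i,\qquad \psi=S\circ\cF-S,\qquad \psi_j=\psi\circ\cF^j,
\qquad b=\max|\psi|.
\]
The function $X-S$ is bounded. The function $\psi$ is periodic and constant on stable
manifolds, and $\mu_0(\psi)=0$ by time reversal. The time of the $n$th collision is
$t_n$, and $\bar\kappa=\mu_0(t_1)$. The asymptotic variance of $X\circ\cF^n/\sqrt n$ is
given by the Green--Kubo formula
\begin{equation}
\label{GK}
\sigma^2=\mu_0(\psi^2)+2\sum_{j\ge1}\mu_0(\psi\psi_j)>0
\end{equation}
(see \cite{BSC91,CM06}). We set $\hat\sigma^2=\sigma^2/\bar\kappa$.

A \emph{standard pair} is a homogeneous unstable curve $W$ with a regular probability
density; see \cite[Chapter 7]{CM06} or \cite{ChD09}. We use the following features of
the definition. The curve is a graph over $r$ of bounded length $|W|$. The density
lies between $C^{-1}/|W|$ and $C/|W|$. The normalized restriction to a subarc is again
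a standard pair. Recall also that $\cF^n$ stretches unstable curves at every point by
at least $C^{-1}\theta^{-n}$, and shrinks stable manifolds to length at most
$C\theta^n$.

A \emph{standard family} $\cH$ is a measurable collection of standard pairs
$(W_a,\nu_a)$ with a finite measure $\lambda$ on the indices. It represents the measure
$\int\nu_a\,d\lambda(a)$. Put
\[
Z(\cH)=\int|W_a|^{-1}\,d\lambda(a).
\]
This is comparable to the usual $\mathcal Z$-function, so it is finite for proper
families. For a measure $\eta$, let $Z(\eta)$ be the infimum of $Z(\cH)$ over the
families representing it. Then $Z$ is homogeneous and countably subadditive,
$Z(\eta)=\sum_iZ(\eta^i)$, and $\|\eta\|\le CZ(\eta)$.

\subsection{Statistical properties}
We rely on three classical results.

\smallskip\noindent
(A) \emph{Growth lemma} \cite[Chapter 7]{CM06}, \cite{ChD09}. The image of a standard
family $\cH$ of mass $m$ under $\cF^n$ is a standard family $\cH_n$, and
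$Z(\cH_n)\le C\theta^nZ(\cH)+Cm$.

\smallskip\noindent
(B) \emph{Coupling lemma} \cite[Chapter 7]{CM06}, \cite{Ch06,ChD09}. Let $\eta$ be a
probability on $\cM_0$ with $Z(\eta)$ below a fixed bound. There are random points
$\omega,\omega'$ with laws $\eta,\mu_0$ and a random time $\Upsilon$ such that
$\cF_0^\Upsilon\omega$ and $\cF_0^\Upsilon\omega'$ lie on one stable manifold, and
$\Prob(\Upsilon>n)\le C\theta^n$.

\smallskip\noindent
(C) \emph{Ergodicity.} The system $(\cM,\cF,\mu)$ is conservative and ergodic. Indeed,
it is a quotient of the planar periodic Lorentz gas, which is conservative
\cite{Co99,Sch98} and ergodic \cite{Si89,Le03}.

\smallskip
Two more results are needed only in Section \ref{ScHeat}.

\smallskip\noindent
(D) \emph{Invariance principle} \cite{BSC91,CM06}. If the initial state of the flow has
the normalized Lebesgue distribution over $0\le\hat X(0)\le1$, then $\hat X(tL^2)/L$
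converges weakly as $L\to\infty$ to a Brownian motion of variance $\hat\sigma^2$.

\smallskip\noindent
(E) \emph{Collision times.} If $Z(\eta)<\infty$ and $\eps>0$, then
$\eta(|t_n-n\bar\kappa|>\eps n)=o(1/n)$. Indeed, on a standard pair longer than
$n^{-2}$, the event $|t_n-n\bar\kappa|>n^{0.6}$ has probability at most
$C\exp(-n^{0.2}/C)$ by \cite[Proposition 3.7(d)]{DSzV08}. The shorter pairs have total
weight $O(n^{-2})$.

\smallskip
The appendix derives the next two lemmas from (A) and (B). The first says that
absorption does not spoil the growth lemma.

\begin{lemma}
\label{LmCut}
Let the event $A$ be determined by which of the sets $\{X\le0\}$, $\{0<X<L\}$,
$\{X\ge L\}$ contains each of $\omega,\cF\omega,\dots,\cF^n\omega$. Then
\[
Z\big(\cF^n_*(\one_A\eta)\big)\le C\theta^nZ(\eta)+C\|\eta\|.
\]
\end{lemma}

Given a coordinate rectangle $R\subset\cM_0$, extend $\one_R$ periodically and define
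the itinerary
\[
\pi(\omega)=\big(\psi(\cF^j\omega),\one_R(\cF^j\omega)\big)_{j\ge0}\in
\Sigma:=\big(\{-b,\dots,b\}\times\{0,1\}\big)^{\mathbb N_0}.
\]

\begin{lemma}
\label{LmTV}
With $C$ depending also on $R$,
\[
\big\|\pi_*\cF^n_*\eta-\|\eta\|\,\pi_*\mu_0\big\|\le C\theta^nZ(\eta).
\]
\end{lemma}

Since $\psi$ is bounded and $\mu_0(\psi)=0$, it follows that
\begin{equation}
\label{Decay}
|\eta(\psi_j)|\le C\min\{\|\eta\|,\theta^jZ(\eta)\}.
\end{equation}

\section{Results}
\label{ScRes}

\subsection{Density profile}
A \emph{source} is a standard family $\cG$ with $Z(\cG)<\infty$ which represents a
probability $P$ on a bounded part of $\{X>0\}$. Every proper family placed at the
entrance of the tube is a source. We write $\Prob$ and $\EE$ for a particle started
with law $P$. For a large integer $L$, or for $L=\infty$, the absorption times are
\[
\hat\tau=\inf\{t:\hat X(t)\notin(0,L)\},\qquad
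\tau=\inf\{n:X\circ\cF^n\notin(0,L)\}.
\]
Flights are straight, so absorption occurs during the flight which ends at collision
$\tau$. Let $p_L$ be the probability of absorption at the right end, and put
\[
\bar c(\cG)=\lim_{L\to\infty}Lp_L,\qquad
c(\cG)=\frac{2\bar c(\cG)\bar\kappa}{\sigma^2}.
\]
Lemma \ref{LmEnds} shows that the limit exists. We do not need it to be positive.

Suppose that independent particles have been injected at the times of a rate one
Poisson process for a time $T\le\infty$. The mean number of them in the strip
$[k,k+1]$ is
\[
\rho_L(k,T)=\int_0^T\Prob\big(\hat X(t)\in[k,k+1],\ t<\hat\tau\big)\,dt.
\]
The quantities $g_{k,T}$ and $h_{x,L,T}$ of \cite{DN16} are $\rho_\infty(k,T)$ and
$\rho_L(\lfloor xL\rfloor,T)$.

\begin{theorem}
\label{thm:1}
$\lim_{k\to\infty}\rho_\infty(k,\infty)=c(\cG)$.
\end{theorem}

\begin{theorem}
\label{thm:2}
As $\min\{k,L-k\}\to\infty$,
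\[
\rho_L(k,\infty)-c(\cG)(1-k/L)\to0.
\]
In particular, $\rho_L(\lfloor xL\rfloor,\infty)\to c(\cG)(1-x)$ for $0<x<1$.
\end{theorem}

Now inject particles from time zero on, with source $\cG_0$ and rate $\lambda_0$ at
the left end, and with source $\cG_1$ and rate $\lambda_1$ at the right end. The source
$\cG_1$ and its constant $c(\cG_1)$ are defined through the reflection $X\mapsto L-X$.
Put $f_i=\lambda_ic(\cG_i)$, and let $f\ge0$ be continuous on $[0,1]$ with $f(0)=f_0$
and $f(1)=f_1$. At time zero, each strip $[k,k+1]$ with $0<k<L$ holds a Poisson number
of particles with mean $f(k/L)$, distributed by Lebesgue measure in position and
direction. Let $u_L(t,x)$ be the mean number of particles in the strip with
$k=\lfloor xL\rfloor$ at time $tL^2$.

\begin{theorem}
\label{thm:3}
For $t\ge0$ and $0<x<1$ we have $u_L(t,x)\to u(t,x)$, where $u$ solves
\[
\partial_tu=\frac{\hat\sigma^2}2\partial_x^2u,\qquad u(0,x)=f(x),\qquad
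u(t,0)=f_0,\qquad u(t,1)=f_1.
\]
\end{theorem}

\subsection{Occupation measure}
All three theorems come from one statement. For $L<\infty$ and $0<z<1$, define a finite
measure $\Gamma=\Gamma_{L,z}$ on $\cM$ by
\[
\Gamma(\phi)=\EE\sum_{0\le n<\tau}z^n\phi\circ\cF^n.
\]
Call a Borel function $\phi$ on $\cM$ \emph{local} if it is bounded, vanishes outside
finitely many cells, and is continuous $\mu$-almost everywhere. Its translate by $k$
cells to the right is $\phi^{(k)}$.

\begin{proposition}
\label{PrMain}
Let $k\to\infty$, $L-k\to\infty$, $k/L\to x\in[0,1]$, and
$L^2(1-z)\to\sigma^2\beta^2/2$ with $0\le\beta<\infty$. Then for every local $\phi$,
\[
\Gamma(\phi^{(k)})\to\frac{2\bar c(\cG)}{\sigma^2}\,
\frac{\sinh(\beta(1-x))}{\sinh\beta}\,\mu(\phi).
\]
For $\beta=0$ the second fraction means $1-x$.
\end{proposition}

\section{Proof of Proposition \ref{PrMain}}
\label{ScMain}

\subsection{The balance equation}
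Define the exit measure by $E(\phi)=\EE[z^\tau\phi\circ\cF^\tau;\tau<\infty]$. Write
$E=E^-+E^+$ for its parts at the left and right ends. We have $\|E\|\le1$. Shifting the
index in the definition of $\Gamma$ gives $z\cF_*\Gamma=\Gamma-P+E$, that is,
\begin{equation}
\label{Balance}
z(\cF_*\Gamma-\Gamma)=(1-z)\Gamma-(P-E).
\end{equation}
Put $\gamma_i=\Gamma(\cM_i)$ and $B=\max_i\gamma_i$. Since $\Gamma\ge P$, we have
$C^{-1}\le B\le(1-z)^{-1}$.

\begin{lemma}
\label{LmReg}
We have $Z(\Gamma)\le C/(1-z)$, $\max_iZ(\Gamma^i)\le CB$ and $Z(E^\pm)\le CB$.
\end{lemma}

\begin{proof}
Let $K\eta=\one_{\{0<X<L\}}\cF_*\eta$, so that $\Gamma=\sum_nz^nK^nP$. Lemma
\ref{LmCut} gives $Z(K^nP)\le C$, and the first bound follows. In particular
$Z^*=\max_iZ(\Gamma^i)$ is finite. Write
$\Gamma=\sum_{n<N}z^nK^nP+z^NK^N\Gamma$. A given cell can be reached in $N$ steps from
at most $2bN+1$ cells, so Lemma \ref{LmCut} gives
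\[
Z^*\le CN+(2bN+1)(C\theta^NZ^*+CB).
\]
Fixing $N$ with $(2bN+1)C\theta^N\le1/2$ yields $Z^*\le CB$. Finally, $E^-$ and $E^+$
are the restrictions of $z\cF_*\Gamma$ to $\{X\le0\}$ and $\{X\ge L\}$. Only boundedly
many $\Gamma^i$ contribute to them, so the last bound follows from Lemma \ref{LmCut}
with $n=1$.
\end{proof}

We test \eqref{Balance} against $g(S)$ plus a correction for the future displacement.
For $g:\ZZ\to\mathbb R$ and a measure $\eta$ of bounded support with $Z(\eta)<\infty$,
set
\[
\langle\eta,g\rangle=\eta\big(g(S)\big)+\sum_{j\ge0}\eta\big(\nabla g(S)\,\psi_j\big),
\]
and extend this linearly to differences of such measures. If $|\nabla g(S)|\le a$ on
the support of $\eta$, then \eqref{Decay}, applied to each $\eta^i$, gives
\begin{equation}
\label{Corr}
\big|\langle\eta,g\rangle-\eta(g(S))\big|
\le Ca\sum_{j\ge0}\min\{\|\eta\|,\theta^jZ(\eta)\}\le CaZ(\eta).
\end{equation}
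Since $S\circ\cF=S+\psi$ and $\psi_j\circ\cF=\psi_{j+1}$,
\begin{equation}
\label{Parts}
\begin{split}
\langle\cF_*\Gamma-\Gamma,g\rangle
={}&\Gamma\big(g(S+\psi)-g(S)-\nabla g(S)\psi\big)\\
&+\sum_{j\ge1}\Gamma\big([\nabla g(S+\psi)-\nabla g(S)]\,\psi_j\big).
\end{split}
\end{equation}
This vanishes for affine $g$. Let $D_k$ be its value for $g(i)=(i-k)^+$.

All the measures above live on cells with indices well inside an interval
$J=[-C,L+C]$. On $J$, any $g$ differs from $\sum_{k\in J}\Delta g(k)(\,\cdot-k)^+$ by an
affine function. Hence \eqref{Balance} gives our basic identity
\begin{equation}
\label{Key}
z\sum_{i\in J}\Delta g(i)D_i=(1-z)\langle\Gamma,g\rangle-\langle P-E,g\rangle.
\end{equation}

\subsection{Local equilibrium}

\begin{lemma}
\label{LmLE}
We always have $|D_k|\le CB$. Consider a sequence of triples $(L,z,k)$ along which
$z\to1$ and $(P+E)(\cM_{k+i})=o(B)$ for each fixed $i$. Then, for every local $\phi$,
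\[
\Gamma(\phi^{(k)})=\gamma_k\,\mu(\phi)+o(B),\qquad
D_k=\frac{\sigma^2}2\gamma_k+o(B).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be $\Gamma/B$ translated by $k$ cells to the left. By Lemma \ref{LmReg},
$Z(\eta^i)\le C$ for all $i$. By \eqref{Balance}, $\cF_*\eta-\eta\to0$ in total
variation on each cell. Passing to a subsequence, assume that
$\gamma_k/B\to\alpha$. We first show that $\eta(\phi)\to\alpha\mu(\phi)$.

Fix a rectangle $R$ and its itinerary map $\pi$. Let $U_0$ be the shift on the compact
space $\Sigma$. Let $U$ be the map of $\Sigma\times\ZZ$ which applies $U_0$ to the
sequence and adds its initial $\psi$-symbol to the integer. The map
$\Pi=(\pi,S)$ satisfies $\Pi\circ\cF=U\circ\Pi$. By (C), the $\sigma$-finite measure
\[
\nu=\Pi_*\mu=\pi_*\mu_0\times\text{counting}
\]
is $U$-invariant, conservative and ergodic.

The measures $\Pi_*\eta$ give mass at most one to each $\Sigma\times\{i\}$, so they are
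vaguely precompact. Let $\nu'$ be a limit point, and let $\nu'_i$ be its part on
$\Sigma\times\{i\}$, viewed as a measure on $\Sigma$. Since $U$ is continuous and
proper, $\nu'$ is $U$-invariant. Total variation is lower semicontinuous, so Lemma
\ref{LmTV} gives
\[
\big\|(U_0^n)_*\nu'_i-\|\nu_i'\|\,\pi_*\mu_0\big\|\le C\theta^n
\qquad\text{for all }i,n.
\]
If $A\subset\Sigma$ is a Borel set with $\pi_*\mu_0(A)=0$, then for all $l$ and $n$,
\[
\nu'(A\times\{l\})=\nu'\big(U^{-n}(A\times\{l\})\big)
\le\sum_{|i-l|\le bn}\nu'_i(U_0^{-n}A)\le C(2bn+1)\theta^n.
\]
Letting $n\to\infty$ shows that $\nu'\ll\nu$. Up to a factor, a conservative ergodic
transformation has at most one absolutely continuous $\sigma$-finite invariant measure
\cite[Section 1.5]{A97}. Comparing the masses of $\Sigma\times\{0\}$, we get
$\nu'=\alpha\nu$.

Cells and translates of $R$ are $\Pi$-preimages of compact open sets. Thus $\eta$
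converges to $\alpha\mu$ on all cells and, since $R$ was arbitrary, on all rectangles.
It therefore converges weakly on each cell, and $\eta(\phi)\to\alpha\mu(\phi)$ for
local $\phi$.

We turn to $D_k$. By \eqref{Parts}, $D_k/B=\sum_{j\ge0}\eta(d_j)$, where
\[
d_0=(S+\psi)^+-S^+-\psi\one_{S\ge0},\qquad
d_j=(\one_{S+\psi\ge0}-\one_{S\ge0})\psi_j\quad(j\ge1).
\]
These functions are local and vanish for $|S|>b$. Let $\tilde\eta$ be the restriction
of $\eta$ to $\{|S|\le b\}$. For $j\ge1$, (A) and \eqref{Decay} give
\[
\eta(d_j)=(\cF_*\tilde\eta)(\one_{S\ge0}\psi_{j-1})-\tilde\eta(\one_{S\ge0}\psi_j)
=O(\theta^j).
\]
This bound uses only Lemma \ref{LmReg}, so $|D_k|\le CB$ for all triples. It also
allows us to pass to the limit term by term: $D_k/B\to\alpha\sum_j\mu(d_j)$. For any
integer $p$,
\[
\sum_{i\in\ZZ}\big[(i+p)^+-i^+-p\one_{i\ge0}\big]=\frac{p(p-1)}2,\qquad
\sum_{i\in\ZZ}\big[\one_{i+p\ge0}-\one_{i\ge0}\big]=p.
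\]
Hence $\mu(d_0)=\mu_0(\psi^2)/2$, and $\mu(d_j)=\mu_0(\psi\psi_j)$ for $j\ge1$. By
\eqref{GK}, the sum is $\sigma^2/2$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}
\label{LmBound}
$B\le C$ uniformly in $L$ and $z$.
\end{lemma}

\begin{proof}
Suppose that $B\to\infty$ along a sequence. Then $z\to1$. Choose $k$ with $\gamma_k=B$.
Since $\|P+E\|\le2$, Lemma \ref{LmLE} applies. It gives $D_k/B\to\sigma^2/2$ and
$\gamma_{k+i}/B\to1$ for each fixed $i$. As $\gamma$ vanishes outside $J$, we
eventually have $0<k<L$.

Take $g(i)=\min\{i,k\}-ik/L$. Then $\Delta g=-\one_{\{k\}}$, and \eqref{Key} reads
\[
zD_k=\langle P-E,g\rangle-(1-z)\langle\Gamma,g\rangle.
\]
Here $|\nabla g|\le1$, $g\ge-C$ on $J$, and $|g(S)|\le C$ on the supports of $P$ and
$E$. By \eqref{Corr} and Lemma \ref{LmReg}, we have
$(1-z)\langle\Gamma,g\rangle\ge-C$ and
\[
|\langle P-E,g\rangle|\le C+C\sum_{j\ge0}\min\{1,\theta^jB\}=O(\log B).
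\]
Thus $D_k\le C\log B$, which contradicts $D_k/B\to\sigma^2/2>0$.
\end{proof}

Consequently $\gamma_i$, $D_i$, $Z(\Gamma^i)$ and $Z(E^\pm)$ are uniformly bounded,
while $\|\Gamma\|$ and $Z(\Gamma)$ are $O(L)$.

\subsection{The ends of the tube}

\begin{lemma}
\label{LmEnds}
The limit $\bar c(\cG)$ exists. Let $L\to\infty$ with $L^2(1-z)$ bounded. Let $g=g_L$
satisfy $g(L)=0$, $\nabla g=O(1)$ on $J$, and $g(i)\to ai$ for each fixed $i$. Then
$\langle P-E,g\rangle\to a\,\bar c(\cG)$.
\end{lemma}

\begin{proof}
Put $e(i)=i$. By \eqref{Key}, $\langle P-E,e\rangle=(1-z)\langle\Gamma,e\rangle$, and
therefore
\begin{equation}
\label{Ruin}
L\|E^+\|=\langle P-E^-,e\rangle-\langle E^+,e-L\rangle+O\big((1-z)L^2\big).
\end{equation}
The right side is bounded by \eqref{Corr}, so $\|E^+\|\to0$. The first inequality in
\eqref{Corr} now shows that $\langle E^+,e-L\rangle\to0$ and
$\langle E^+,g\rangle\to0$.

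Let $E^*$ be the exit measure for $L=\infty$ and $z=1$. By dominated convergence,
$E^-\to E^*$ in total variation. Since $|(P-E^-)(\psi_j)|\le C\theta^j$, we get
\[
\langle P-E^-,e\rangle\to c_*:=(P-E^*)(S)+\sum_{j\ge0}(P-E^*)(\psi_j).
\]
The measures $P$ and $E^-$ live on a fixed finite set of cells, so
$\langle P-E^-,g-ae\rangle\to0$ by \eqref{Corr}. Hence $\langle P-E,g\rangle\to ac_*$.

To identify $c_*$, take $z=1-L^{-3}$. Then $L\|E^+\|\to c_*$ by \eqref{Ruin}, and
\[
0\le p_L-\|E^+\|\le\EE(1-z^\tau)=(1-z)\|\Gamma\|=O(L^{-2}).
\]
Thus $Lp_L\to c_*$.
\end{proof}

\subsection{End of the proof}
Let $s(y)=\sinh(\beta y)/\beta$, with $s(y)=y$ if $\beta=0$. We apply \eqref{Key} to
\[
g(i)=\frac L{s(1)}\,s\Big(\frac{\min\{i,k\}}L\Big)\,s\Big(1-\frac{\max\{i,k\}}L\Big).
\]
On $J$ we have $g=O(L)$ and $\nabla g=O(1)$. The addition formulas for $\sinh$ give
\[
\Delta g(k)=-1+O(1/L),\qquad
\Delta g(i)=\big(2\cosh(\beta/L)-2\big)g(i)\quad(i\ne k).
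\]
By \eqref{Corr}, $\langle\Gamma,g\rangle=\sum_ig(i)\gamma_i+O(L)$. Since
$L^2(1-z)\to\sigma^2\beta^2/2$, identity \eqref{Key} becomes
\[
D_k=\langle P-E,g\rangle
+\frac{\beta^2}{L^2}\sum_{i\in J}g(i)\Big(D_i-\frac{\sigma^2}2\gamma_i\Big)+o(1).
\]
The differences $D_i-\sigma^2\gamma_i/2$ are bounded. They tend to zero uniformly for
$\sqrt L\le i\le L-\sqrt L$, because Lemma \ref{LmLE} applies to every sequence of such
indices. So the middle term tends to zero, and Lemma \ref{LmEnds} gives
$D_k\to\bar c(\cG)s(1-x)/s(1)$. Finally,
$\Gamma(\phi^{(k)})=2\sigma^{-2}D_k\,\mu(\phi)+o(1)$ by Lemma \ref{LmLE}. This proves
Proposition \ref{PrMain}. \qed

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}
\label{ScStat}

Let $w(\omega)$ be the time spent in the strip $[0,1]$ during the flight from $\omega$
to $\cF\omega$. This function is continuous except at singularities of $\cF$ and at
vertical velocities, so it is local. By periodicity,
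$\mu(w)=\sum_k\mu_0(w^{(k)})=\bar\kappa$. A straight flight which has left the tube
does not enter it again. Thus, for $0\le k<L$,
\[
\rho_L(k,\infty)=\EE\sum_{n<\tau}w^{(k)}\circ\cF^n
=\lim_{z\uparrow1}\Gamma_{L,z}(w^{(k)}).
\]
This is finite by Lemma \ref{LmBound}.

Take a sequence with $\min\{k,L-k\}\to\infty$. We may assume that $k/L\to x$. For each
term choose $z<1$ with $1-z\le L^{-3}$ and
$|\rho_L(k,\infty)-\Gamma_{L,z}(w^{(k)})|\le1/L$. Proposition \ref{PrMain} with
$\beta=0$ gives $\rho_L(k,\infty)\to c(\cG)(1-x)$. This proves Theorem \ref{thm:2}.

By monotone convergence, $\rho_L(k,\infty)\uparrow\rho_\infty(k,\infty)$ as
$L\to\infty$. Given $\eps>0$, the error in Theorem \ref{thm:2} is at most $\eps$ once
$k$ and $L-k$ are large. Letting $L\to\infty$ gives
$|\rho_\infty(k,\infty)-c(\cG)|\le\eps$ for all large $k$. This proves Theorem
\ref{thm:1}. \qed

\section{Proof of Theorem \ref{thm:3}}
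\label{ScHeat}

The case $t=0$ is immediate, so fix $t>0$ and let $k/L\to x\in(0,1)$. Under
$\mathbf P_x$, let $Y$ be a Brownian motion of variance $\hat\sigma^2$ started at $x$,
and let $\zeta$ be its exit time from $(0,1)$. The solution of the heat equation in
Theorem \ref{thm:3} is
\begin{equation}
\label{FK}
u(t,x)=\sum_{i=0,1}f_i\,\mathbf P_x(\zeta\le t,\,Y_\zeta=i)
+\mathbf E_x[f(Y_t);\zeta>t].
\end{equation}
We match these terms with the two sources and the initial particles.

\subsection{Injected particles}
Consider a source $\cG$ at the left end. Let $m_L$ be the measure on $[0,\infty)$ with
mass $\EE[w^{(k)}\circ\cF^n;n<\tau]$ at $n\bar\kappa/L^2$, for each $n\ge0$. Its Laplace
transform at $p>0$ is $\Gamma_{L,z}(w^{(k)})$ with $z=\exp(-p\bar\kappa/L^2)$. By
Proposition \ref{PrMain} with $\beta=\sqrt{2p}/\hat\sigma$, this transform converges to
\[
c(\cG)\frac{\sinh(\beta(1-x))}{\sinh\beta}
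=c(\cG)\,\mathbf E_x[e^{-p\zeta};Y_\zeta=0].
\]
The equality is optional stopping for the martingale $e^{-pt}\sinh(\beta(1-Y_t))$. The
law of $\zeta$ has no atoms, so the continuity theorem for Laplace transforms
\cite[Section XIII.1]{F71} gives
\[
m_L([0,v])\to c(\cG)\,\mathbf P_x(\zeta\le v,\,Y_\zeta=0)\qquad\text{for all }v>0.
\]

It remains to change the clock. Let $H(T)$ be the time spent in $[k,k+1]$ before
$\min\{T,\hat\tau\}$, and put $N(v)=\lfloor vL^2/\bar\kappa\rfloor+1$. Then
\[
\rho_L(k,T)=\EE H(T),\qquad m_L([0,v])=\EE H(t_{N(v)}).
\]
Fix $0<\eps<t$. By (E), we have $t_{N(t-\eps)}\le tL^2\le t_{N(t+\eps)}$ outside an
event of probability $o(L^{-2})$. The function $H$ is nondecreasing, and it is $O(L^2)$
at all three times. Therefore
\[
m_L([0,t-\eps])-o(1)\le\rho_L(k,tL^2)\le m_L([0,t+\eps])+o(1).
\]
Letting $L\to\infty$ and then $\eps\to0$, we obtain
\[
\rho_L(k,tL^2)\to c(\cG)\,\mathbf P_x(\zeta\le t,\,Y_\zeta=0).
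\]
Taking $\cG=\cG_0$ and multiplying by $\lambda_0$ gives the term $i=0$ of \eqref{FK}.
The term $i=1$ follows by reflection, which changes neither $\sigma$ nor $\bar\kappa$.

\subsection{Initial particles}
Let $\Omega_k$ be the part of the phase space of the flow over $[k,k+1]$. Let $m$ be
Lebesgue measure, normalized by $m(\Omega_k)=1$. The initial particles have intensity
$f^L(\hat X(0))\,dm$, where $f^L(y)=f(\lfloor y\rfloor/L)\one_{1\le y<L}$.

Flowing for time $tL^2$ and then reversing the velocity preserves $m$. It also
preserves the event that the orbit segment stays in the tube. After this change of
variables, the mean number of initial particles found in $\Omega_k$ at time $tL^2$ is
\[
\int_{\Omega_k}f^L\big(\hat X(tL^2)\big)\,\one_{\hat\tau>tL^2}\,dm.
\]
The functions $f^L(L\,\cdot)$ are uniformly bounded and converge to $f$ locally
uniformly on $(0,1)$. The functional $f(Y_t)\one_{\zeta>t}$ is continuous at almost
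every Brownian path. By periodicity and (D), the integral converges to
$\mathbf E_x[f(Y_t);\zeta>t]$. This is the last term of \eqref{FK}, and Theorem
\ref{thm:3} follows. \qed

\appendix
\section{Proof of Lemmas \ref{LmCut} and \ref{LmTV}}

\begin{proof}[Proof of Lemma \ref{LmCut}]
By integration over a family, it suffices to treat one standard pair on a curve $W$,
with $1/|W|$ in place of $Z(\eta)$. Let $\cH_j$ be its image under $\cF^j$. On each
curve of $\cH_j$, the density of $\cF^j_*\eta$ with respect to length is comparable at
every point to the ratio of mass to length. The same holds on every subarc. Hence
making finitely many cuts in a curve increases $Z$ by at most $C$ times the sum of the
densities at the cuts.

The scatterers are strictly convex, so each curve meets the walls $\{X=0\}$ and
$\{X=L\}$ in a bounded number of points. The densities at all the wall points of
$\cH_j$ therefore sum to at most $CZ(\cH_j)$. By expansion, the densities at their
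images under $\cF^{n-j}$ sum to at most $C\theta^{n-j}Z(\cH_j)$.

Cut $\cH_n$ at these images for all $0\le j\le n$. The function $\one_A\circ\cF^{-n}$
is constant on each open piece, so some of the pieces represent $\cF^n_*(\one_A\eta)$.
By (A), after increasing $\theta$ in the last step,
\[
Z\big(\cF^n_*(\one_A\eta)\big)\le C\sum_{j=0}^n\theta^{n-j}Z(\cH_j)
\le C\theta^n/|W|+C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{LmTV}]
Since $\pi$ is periodic, we work on the torus. First let $\eta$ be a probability with
$Z(\eta)\le C$, and couple it to $\mu_0$ by (B). Suppose that $\Upsilon\le n/2$ and
$j\ge n$. Then $\cF_0^j\omega$ and $\cF_0^j\omega'$ have the same value of $\psi$ and
are within $C\theta^{j/2}$ of each other. Their symbols can differ only if
$\cF_0^j\omega'$ is within $C\theta^{j/2}$ of $\partial R$. By the invariance of
$\mu_0$, this has probability $O(\theta^{j/2})$. Summing over $j\ge n$ and adding
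$\Prob(\Upsilon>n/2)$, we see that the itineraries agree from time $n$ on with
probability $1-O(\theta^{n/2})$. This proves the claim for such $\eta$.

Now take one standard pair on a curve $W$, and put $l=\lfloor n/2\rfloor$. If
$|W|\ge\theta^l$, its image under $\cF_0^l$ has bounded $Z$ by (A), and the first case
applies to the remaining $n-l$ steps. Otherwise the total variation distance is at most
$2\le2\theta^l/|W|$. In both cases it is at most $C\theta^n/|W|$ with a larger
$\theta<1$. Integrating over the pairs of a family completes the proof.
\end{proof}

\end{document}
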